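# A short proof of finite-memory sufficiency for Δ⁰₂ games with well-quasi-ordered residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Le Roux and Thomasset proved that if the winning set of an infinite game is in $\Delta^0_2$ and its residuals are well partially ordered by inclusion, then Player 1 can win with finite memory whenever she can win at all. Their proof is a transfinite induction over a refinement of the Hausdorff difference hierarchy. We give a one-page proof that uses only compactness and the Baire category theorem. It shows that any winning strategy, cut at any sufficiently large depth and folded back onto itself, is still winning. A separate short argument extends the theorem to infinite action sets.

## 1. The theorem

Let $A,B$ be nonempty sets, let $C=A\times B$, and let $W\subseteq C^\omega$. In each round of the game $(A,B,W)$, Player 1 chooses $a\in A$ and Player 2 simultaneously chooses $b\in B$. Player 1 wins if the resulting *play* in $C^\omega$ belongs to $W$. We give $C^\omega$ the usual product topology. Then $W\in\Delta^0_2$ means that both $W$ and its complement are $G_\delta$ sets, that is, countable intersections of open sets.

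A *history* is a word in $C^*$, and $\varepsilon$ is the empty history. A *strategy* for Player 1 is a map $s:C^*\to A$. A history or play is *consistent* with $s$ if $a=s(u)$ for each of its prefixes $u(a,b)$. The strategy is *winning* if all plays consistent with it lie in $W$.

A strategy is *finite-memory* if it is implemented by a machine with finitely many states. In each round the machine plays an action determined by its state, reads the pair just played, and updates its state. We specify updates only for pairs whose first component is the machine's own action, since the others never occur.

The *residual* of a history $h$ is
$$W_h=\{\rho\in C^\omega : h\rho\in W\}.$$
The history $h$ is *winning* if Player 1 has a winning strategy in $(A,B,W_h)$. An action $a$ is *non-losing* at $h$ if $h(a,b)$ is winning for every $b\in B$. Let $\Gamma$ be the set of histories along which Player 1 has played only non-losing actions. Write
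$$g\preceq h \iff W_g\subseteq W_h .$$
A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $h_0,h_1,\dots$ has $h_k\preceq h_l$ for some $k<l$. Thus $(\Gamma,\preceq)$ is a wqo exactly when inclusion is a well partial order on $\{W_h:h\in\Gamma\}$.

**Theorem 1** (Bouyer, Le Roux and Thomasset [1]). *Let $A$ and $B$ be finite, let $W\in\Delta^0_2$, and suppose that $(\Gamma,\preceq)$ is a wqo. If Player 1 has a winning strategy, then she has a finite-memory winning strategy.*

This is the full form of the main theorem of [1]: the order hypothesis concerns only $\Gamma$, not all histories.

### Previous work

The only earlier proof of Theorem 1 that I know of is the original one. It starts from the Hausdorff–Kuratowski theorem, develops a "fine Hausdorff hierarchy" of classes $\Lambda_\theta$ and $K_\theta$, and identifies $\Lambda_\theta$ with level $\theta$ of the difference hierarchy. It then proceeds by transfinite induction, with separate machine constructions for open sets, for $\Lambda_\theta$ and for $K_\theta$. The $K_\theta$ step contains a further transfinite construction and a further transfinite induction. The same paper shows that $\Delta^0_2$ cannot be replaced by $\Sigma^0_2$ or $\Pi^0_2$, and leaves infinite action sets for future work.

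Some related results are older. A $\Delta^0_2$ set over a finite alphabet with finitely many residuals is $\omega$-regular (Staiger [6]), so in that case the Büchi–Landweber theorem [2] applies. For closed objectives, Colcombet, Fijalkow and Horn [4] determined the memory requirements in terms of the inclusion order on residuals. More recently, Casares and Ohlmann [3] characterised memory bounds through well-founded monotone universal graphs. To my knowledge, none of these works supplies another proof of Theorem 1.

### What is new

Section 2 proves Theorem 1 with no ordinals, no hierarchy and no case distinction on $W$. It uses one machine: the tree of a given winning strategy, cut at depth $n$, with each leaf redirected to a history whose residual is contained in its own. We show that this machine wins **for every choice of winning strategy and all sufficiently large $n$**.

Storing an under-approximation of the current residual is an idea from [4] and [1], and finite trees with such redirections occur as components of the machines in [1]. The new point is that one such tree suffices. This is proved by comparing the machines for different values of $n$.

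Section 3, which is not needed for Theorem 1, removes the finiteness assumption on $A$ and $B$.

## 2. Proof of Theorem 1

We use three standard facts.

* **Monotonicity.** If $g\preceq h$, then $gu\preceq hu$ for every $u\in C^*$, and $h$ is winning if $g$ is. This is immediate from the definitions.
* **Finite bases.** Every subset $X$ of a wqo has a *finite basis*: a finite $X_0\subseteq X$ such that every $h\in X$ has some $g\in X_0$ with $g\preceq h$. To find one, keep choosing elements of $X$ that lie above none of those already chosen. The wqo property forces this process to stop.
* **Baire's theorem** [5, Theorem 8.4]. In a nonempty compact metrizable space, any two dense $G_\delta$ sets intersect.

### The machines

Fix a winning strategy $s$, and let $T$ be the set of histories consistent with it. Every $v\in T$ is winning, by the strategy $u\mapsto s(vu)$. Hence $T\subseteq\Gamma$. Choose a finite basis $M$ of $T$ that contains $\varepsilon$, and a map $f:T\to M$ with $f(v)\preceq v$ for all $v\in T$.

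For $n>\max_{m\in M}|m|$, define a machine $\mathcal A_n$ whose states are the histories $v\in T$ with $|v|<n$. In state $v$ it plays $s(v)$. On reading $c=(s(v),b)$,

* it moves to $vc$ if $|vc|<n$;
* it *resets* to $f(vc)$ if $|vc|=n$.

The machine is finite, and it resets at least once in every $n$ rounds. For $m\in M$, let $P_n(m)\subseteq C^\omega$ be the set of plays it can produce when started in state $m$. We show that $P_n(\varepsilon)\subseteq W$ for all large $n$.

### Step 1. The state under-approximates the real history

For every letter $c\in C$,
$$h\in\Gamma,\quad v\preceq h,\quad vc\in T\quad\Longrightarrow\quad hc\in\Gamma\ \text{ and }\ f(vc)\preceq vc\preceq hc. \tag{1}$$
Indeed, for every $b\in B$ the history $v(s(v),b)\in T$ is winning, and hence so is $h(s(v),b)$. Thus $s(v)$ is non-losing at $h$, which gives $hc\in\Gamma$. The inequalities follow from the choice of $f$ and monotonicity.

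Suppose that $\mathcal A_n$ is started in state $m$ after a history $h\in\Gamma$ with $m\preceq h$. By (1), the real history (including $h$) then always lies in $\Gamma$ and is $\succeq$ the current state.

### Step 2. One failure at a large depth gives infinitely many

*There is an $N$ such that, for all $m\in M$ and $h\in\Gamma$,*
$$P_n(m)\not\subseteq W_h\text{ for some }n\ge N\quad\Longrightarrow\quad P_k(m)\not\subseteq W_h\text{ for infinitely many }k. \tag{2}$$

For each $m\in M$, take a finite basis of
$$G_m=\{h\in\Gamma: P_k(m)\subseteq W_h\text{ for all but finitely many }k\}.$$
There are finitely many basis elements altogether. So we can choose $N>\max_{m\in M}|m|$ such that $P_n(m)\subseteq W_g$ whenever $n\ge N$, $m\in M$ and $g$ is in the basis of $G_m$. Every $h\in G_m$ lies above such a $g$, so $P_n(m)\subseteq W_h$ for all $n\ge N$. This is the contrapositive of (2).

### Step 3. There is no failure at a large depth

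Consider the set of lost plays
$$L=\{h\rho \;:\; m\in M,\ h\in\Gamma,\ m\preceq h,\ n\ge N,\ \rho\in P_n(m)\setminus W_h\},$$
and let $K$ be its closure in the compact space $C^\omega$. Since $L\subseteq K\setminus W$, the set $K\setminus W$ is dense in $K$. We claim that $K\cap W$ is also dense in $K$. It suffices to approximate each $x\in L$ by points of $K\cap W$.

Take a run of some $\mathcal A_n$, $n\ge N$, that witnesses $x\in L$. Split $x=h\rho$ at any reset of this run, and let $m\in M$ be the state just entered. By Step 1, $h\in\Gamma$ and $m\preceq h$. Moreover, $\rho\in P_n(m)\setminus W_h$. By (2), there are plays
$$\rho_k\in P_k(m)\setminus W_h\qquad\text{for infinitely many }k\ge N.$$
Each $h\rho_k$ belongs to $L$. By compactness, a subsequence of the $\rho_k$ converges to some $\rho_\infty$, and so $h\rho_\infty\in K$.

The machine $\mathcal A_k$ follows $s$ until its first reset, so the first $k$ letters of $m\rho_k$ form a history in $T$. The limit $m\rho_\infty$ is therefore consistent with $s$. Hence $\rho_\infty\in W_m\subseteq W_h$, and
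$$h\rho_\infty\in K\cap W.$$
This play shares the prefix $h$ with $x$. We can make $h$ arbitrarily long by choosing a late reset, so the claim follows.

Since $W\in\Delta^0_2$, the sets $K\cap W$ and $K\setminus W$ are disjoint dense $G_\delta$ subsets of $K$. By Baire's theorem $K$ is empty, and therefore so is $L$. Taking $m=h=\varepsilon$ in the definition of $L$ gives $P_n(\varepsilon)\subseteq W$ for every $n\ge N$. Thus $\mathcal A_n$, started in state $\varepsilon$, is a finite-memory winning strategy. ∎

**Remark.** Step 1 alone does not make the machine win. Let $B$ be a singleton, let $A=\{0,1\}$, and let Player 1 win if she ever plays $1$. Take $M=\{\varepsilon\}$, and let $s$ play $0$ exactly $d$ times before playing $1$. Every action is non-losing, but $\mathcal A_n$ wins only when $n>d$.

## 3. An extension to arbitrary action sets

For infinite $C$, we use the product of the discrete topologies on $C^\omega$. A finite-memory machine still has finitely many states, and its update may be any function of the state and the letter read.

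**Theorem 2.** *Theorem 1 holds for arbitrary nonempty sets $A$ and $B$.*

Compactness is no longer available. We use the wqo to reduce Player 2's actions at each node to finitely many representatives, and we replace the Baire argument by a minimal counterexample. The rank below is a version of Hausdorff's classical analysis of $\Delta^0_2$ sets [5, §22.E]. The sets $E_m$ adapt the sets $N_\theta$ in Appendix B.3 of the arXiv version of [1].

**Proof.** Choose $s,T,M,f$ as in Section 2. Neither this choice nor (1) used the finiteness of $A$ or $B$.

*A rank.* Since $W\in\Delta^0_2$, there are closed sets $F_0,F_1,\dots$ covering $C^\omega$, each either contained in $W$ or disjoint from $W$. Let $i(h)$ be the least $j$ such that some play in $F_j$ extends $h$. Along the prefixes of any play $x$, the function $i$ is nondecreasing and bounded. Its eventual value $j$ satisfies $x\in F_j$, because $F_j$ is closed.

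Write $h'\lhd h$ if $h'$ extends $h$ and $i(h')>i(h)$. This relation is well-founded, since $i$ is bounded along every play. So there is an ordinal-valued function $r$ on histories with $r(h')<r(h)$ whenever $h'\lhd h$.

*Finitely many test histories.* For $m\in M$, let $H_m=\{h\in\Gamma:m\preceq h\}$. There is a finite set $E_m\subseteq H_m$, containing $m$, such that
$$\text{every }h\in H_m\text{ has some }g\in E_m\text{ with }g\preceq h\text{ and }r(g)\le r(h). \tag{3}$$
To construct it, keep choosing an element of least rank among the elements of $H_m$ that lie above no earlier choice. This process stops by the wqo property. For $h\in H_m$, the first choice $g$ with $g\preceq h$ was made while $h$ was still eligible, so $r(g)\le r(h)$. Finally, add $m$.

*Finitely many representative letters.* Let $m\in M$ and $mu\in T$. Quasi-order the letters $c$ with $muc\in T$ by
$$c\le c'\iff guc\preceq guc'\ \text{ for all }g\in E_m.$$
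All these histories lie in $\Gamma$, by repeated use of (1). A finite product of wqos is a wqo, so $\le$ is a wqo. Choose a finite basis, and a map $\pi_{m,u}$ into this basis with $\pi_{m,u}(c)\le c$ for all $c$.

Let $U_m$ be the set of words generated from $\varepsilon$ by the steps $u\mapsto u\,\pi_{m,u}(c)$. It is a finitely branching tree, and $mu\in T$ for every $u\in U_m$.

Suppose that $g\in E_m$ and $F_{i(g)}\cap W=\emptyset$. Every infinite branch $\rho$ of $U_m$ lies in $W_m\subseteq W_g$. Hence $g\rho\notin F_{i(g)}$, and $i$ eventually exceeds $i(g)$ along $g\rho$. By Kőnig's lemma, the tree $\{u\in U_m:i(gu)=i(g)\}$ is finite. So there is an $n\ge1$ such that, for all $m\in M$,
$$g\in E_m,\quad F_{i(g)}\cap W=\emptyset,\quad u\in U_m,\quad |u|=n\quad\Longrightarrow\quad gu\lhd g. \tag{4}$$

*The machine.* Its states are the finitely many pairs $(m,u)$ with $m\in M$, $u\in U_m$ and $|u|<n$. In state $(m,u)$ it plays $s(mu)$. On reading $c$, it records $u'=u\,\pi_{m,u}(c)$. It moves to $(m,u')$ if $|u'|<n$, and otherwise resets to $(f(mu'),\varepsilon)$.

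Since $m\in E_m$, we have $mu'\preceq muc$. By (1), each transition therefore preserves the following property: in state $(m,u)$, the real history lies in $\Gamma$ and is $\succeq mu$.

If the machine starts in $(m,\varepsilon)$, reads a word $w$ of length at most $n$, and records $u$, then
$$gu\preceq gw\qquad\text{for all }g\in E_m. \tag{5}$$
This follows by induction on $|w|$, using $gu\,\pi_{m,u}(c)\preceq guc\preceq gwc$.

*Correctness.* Call $(m,h)$ a *failure* if $h\in H_m$ and the machine, started in $(m,\varepsilon)$, can produce a play outside $W_h$. Suppose that there is a failure, and choose one, $(m,g)$, with $r(g)$ least. By (3), we may take $g\in E_m$. Let $\rho\notin W_g$ be a witnessing play.

At each reset along $g\rho$, the new state $(m',\varepsilon)$ and the real history $h'$ give another failure $(m',h')$. Minimality rules out $h'\lhd g$, so $i(h')=i(g)$. There are infinitely many resets, so $g\rho\in F_{i(g)}$. As $g\rho\notin W$, the set $F_{i(g)}$ is disjoint from $W$.

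Write $\rho=w\rho'$ with $|w|=n$, and let $u$ be the word recorded while reading $w$. Then $\rho'$ is produced from the state $(f(mu),\varepsilon)$. Since $\rho'\notin W_{gw}$, (5) gives $\rho'\notin W_{gu}$. Also, $gu\in\Gamma$ and $f(mu)\preceq mu\preceq gu$. So $(f(mu),gu)$ is a failure. But $r(gu)<r(g)$ by (4), a contradiction.

In particular, $(\varepsilon,\varepsilon)$ is not a failure, so the machine started in state $(\varepsilon,\varepsilon)$ wins. ∎
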